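# A short proof that information coarsely coded in a random set is $K$-trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschfeldt, Jockusch, Kuyper and Schupp proved that a set computable from every coarse description of a 1-random set is $K$-trivial. Their proof combines a cone-avoiding compactness theorem, van Lambalgen's theorem, and the theorem that bases for randomness are $K$-trivial. We give a short proof that invokes none of these results. König's lemma removes all the density estimates, and the Cauchy–Schwarz inequality removes relativized randomness. The proof also works under a strictly weaker hypothesis.

## 1. Introduction

A *coarse description* of $X\subseteq\omega$ is a set $D$ such that $D\triangle X$ has asymptotic density $0$. Write $K$ for prefix-free Kolmogorov complexity. A set $A$ is *$K$-trivial* if $K(A{\upharpoonright}n)\le K(n)+O(1)$. The main theorem of Hirschfeldt, Jockusch, Kuyper and Schupp [4, Theorem 3.2] is the following.

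> If $X$ is 1-random and every coarse description of $X$ computes $A$, then $A$ is $K$-trivial.

### Previous work

The simplest earlier proof I know is the original one. It has three steps.

1. A compactness theorem [4, Theorem 3.7] says that if sets not computing $A$ come arbitrarily close to $X$ in upper density, then some coarse description of $X$ does not compute $A$. This is the main technical step. It is a forcing construction with "$\varepsilon$-good extensions", which tracks the error densities of initial segments at tolerances $\varepsilon,\varepsilon/2,\varepsilon/4,\varepsilon/5$. It yields a $k$ such that $X$ still computes $A$ after any one residue class mod $k$ is erased.
2. Van Lambalgen's theorem [7], used in both directions, shows that $X$ is 1-random relative to $A$.
3. Hirschfeldt, Nies and Stephan [5] proved that if $A$ is computable from a set that is 1-random relative to $A$, then $A$ is $K$-trivial.

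Greenberg, Miller and Nies [3] later characterized exactly which sets $A$ satisfy the hypothesis for some 1-random $X$. Their finer analysis uses cost functions and a generalized Loomis–Whitney inequality. For $K$-triviality itself, they recall the argument of [4].

### What is new

Call $D$ a *sparse variant* of $X$ if $D\triangle X$ is finite or the gaps between its consecutive elements tend to infinity. Every sparse variant is a coarse description, so the following statement contains the theorem of [4].

**Theorem.** *If $X$ is 1-random and every sparse variant of $X$ computes $A$, then $A$ is $K$-trivial.*

It is immediate from two lemmas.

**Lemma 1.** *Let $X$ and $A$ be any sets. If every sparse variant of $X$ computes $A$, then there is a $k\ge1$ such that $A\le_T X\setminus R$ for every residue class $R$ mod $k$.*

**Lemma 2.** *Let $X$ be 1-random and $k\ge1$. If $A\le_T X\setminus R$ for every residue class $R$ mod $k$, then $A$ is $K$-trivial.*

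The main simplification is the proof of Lemma 1, which replaces step 1. Instead of controlling how many errors we make, we control where they lie: we confine them to a nested sequence of residue classes. No density is estimated. A reader who grants the two theorems quoted in [4] for steps 2 and 3 needs only Section 2.

Lemma 2 is what steps 2 and 3 establish in [4]. Section 3 proves it directly, with one unrelativized Martin-Löf test. We use the "hungry sets" construction of [5] (see also [8, Section 5.1]), given here in full. The new observation is that, in our situation, the union of *all* the hungry sets has small measure.

### Conventions

We write $\preceq$ for "is an initial segment of", $(\Phi_e)$ for the Turing functionals, and $\mu$ for the uniform measure on $2^\omega$. A *Martin-Löf test* is a sequence of uniformly c.e. open sets whose $d$th member has measure at most $2^{-d}$. A set is *1-random* if it lies outside some member of each such test.

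A *request* is a pair $(\ell,x)\in\omega\times2^{<\omega}$, and its *weight* is $2^{-\ell}$. The only result from algorithmic randomness that the proof uses is the following (see [1] or [8]).

**Kraft–Chaitin theorem.** *If a computably enumerated list of requests has total weight at most $1$, then $K(x)\le \ell+O(1)$ for all $(\ell,x)$ in the list.*

## 2. Proof of Lemma 1

Call a residue class $R$ *essential* if $A\not\le_T X\setminus R$. Suppose that every modulus has an essential class. We build a sparse variant of $X$ that does not compute $A$.

A class $R'$ containing an essential class $R$ is essential, because $X\setminus R$ computes $X\setminus R'$. So the essential classes with moduli $1,2,4,\dots$ form an infinite binary tree. By König's lemma there are essential classes
$$Q_0\supseteq Q_1\supseteq Q_2\supseteq\cdots,\qquad Q_e\text{ a class mod }2^e.$$

We now make finite extensions $\alpha_0\prec\alpha_1\prec\cdots$ in the manner of Kleene and Post [6], starting from the empty string. Given $\alpha_e$, let
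$$T_e=\{\beta\succeq\alpha_e:\ \beta(m)=X(m)\text{ whenever }|\alpha_e|\le m<|\beta|\text{ and }m\notin Q_e\}.$$
This set is computable from $X\setminus Q_e$, so it does not compute $A$. Hence there are $\beta\in T_e$ and $n$ such that
$$\text{no }\gamma\in T_e\text{ with }\gamma\succeq\beta\text{ satisfies }\Phi_e^\gamma(n){\downarrow}=A(n).\tag{1}$$
Otherwise $T_e$ would compute $A(n)$ by searching for any $\beta\in T_e$ with $\Phi_e^\beta(n){\downarrow}$ and returning that value. The search would end because (1) fails for $\alpha_e$, and the value would be correct because (1) fails for the $\beta$ found.

Take $\beta$ as in (1), and let $\alpha_{e+1}$ be $\beta$ followed by the bit $X(|\beta|)$. Since $\alpha_{e+1}\in T_e$ and $Q_{e+1}\subseteq Q_e$, we have $T_{e+1}\subseteq T_e$.

Let $D=\bigcup_e\alpha_e$, and fix $e$. Every $\alpha_j$ with $j>e$ lies in $T_e$, so (1) gives $\Phi_e^D\ne A$. For the same reason, all elements of $D\triangle X$ from $|\alpha_e|$ on lie in $Q_e$, so they are at least $2^e$ apart. Thus $D$ is a sparse variant of $X$ that does not compute $A$. ∎

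## 3. Proof of Lemma 2

Let $R_0,\dots,R_{k-1}$ be the residue classes mod $k$. Let $U^A$ be the universal prefix-free machine with oracle $A$. List its domain $A$-computably and without repetition as $p_0,p_1,\dots$, and put $f(t)=(|p_t|,U^A(p_t))$. Then $f$ is an $A$-computable list of requests of total weight at most $1$. By hypothesis there are functionals $\Gamma_i$ with $\Gamma_i^{X\setminus R_i}=f$ for each $i<k$.

A *label* is a nonempty finite list $\sigma$ of requests of total weight at most $1$. Let $w(\sigma)$ be the weight of its last request, and let
$$V_\sigma=\{Y:\ \Gamma_i^{Y\setminus R_i}(t){\downarrow}=\sigma(t)\text{ for all }i<k\text{ and }t<|\sigma|\}.$$
These sets are uniformly c.e. open, and $X\in V_\sigma$ for every label $\sigma\prec f$. By their definition,
$$\text{if }Y\in V_\sigma\text{ and }Z\in V_\tau\text{ agree outside some }R_i,\text{ then }\sigma\preceq\tau\text{ or }\tau\preceq\sigma.\tag{2}$$

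### The hungry sets

Fix $c\in\omega$. For all labels $\sigma$ in parallel, enumerate open sets $C_\sigma$ by the following rule.

> Wait until $C_\tau$ is full for every label $\tau$ that is a proper initial segment of $\sigma$. Then enumerate $V_\sigma\setminus\bigcup_{\tau\prec\sigma}C_\tau$ into $C_\sigma$, one cylinder at a time. If the measure reaches $2^{-c}w(\sigma)$, stop and declare $C_\sigma$ *full*.

If a cylinder would overshoot the target, add only enough of it to reach the target. This is possible because the measures involved are dyadic rationals. A full set is an explicitly given clopen set, so the rule is effective.

The sets $C_\sigma$ are pairwise disjoint. For comparable labels this holds by construction, and for incomparable labels it follows from (2) with $Y=Z$. Let $W_c=\bigcup_\sigma C_\sigma$. For $Y\in W_c$, let $\lambda(Y)$ be the unique label $\sigma$ with $Y\in C_\sigma$.

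### Their union is small

**Claim.** $\mu(W_c)^{2^k}\le 2^{k-c}$.

*Proof.* Choose $Y,Z\in2^\omega$ independently and uniformly. Every label $\sigma$ satisfies $\sum_{\tau\preceq\sigma}\mu(C_\tau)\le2^{-c}$. Fixing $Z$ first therefore gives
$$\Pr[\,Y,Z\in W_c\text{ and }\lambda(Y)\preceq\lambda(Z)\,]\le2^{-c}.\tag{3}$$

For $S\subseteq\{0,\dots,k-1\}$, let the *hybrid* $H_S$ agree with $Z$ on $\bigcup_{i\in S}R_i$ and with $Y$ elsewhere. For $j\le k$, let $E_j$ be the event that $H_S\in W_c$ for all $S\subseteq\{0,\dots,j-1\}$. We bound $\Pr[E_k]$ from both sides.

*Lower bound.* This is the standard Cauchy–Schwarz argument for box norms (see, for example, [2]). For $j<k$ we have $E_{j+1}=E_j\cap E_j'$, where $E_j'$ is $E_j$ with the bits of $Y$ on $R_j$ replaced by those of $Z$. Given the bits of $Y$ and $Z$ outside $R_j$, the events $E_j$ and $E_j'$ are independent and have the same conditional probability $h$. Hence
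$$\Pr[E_{j+1}]=\mathbb E[h^2]\ge(\mathbb E[h])^2=\Pr[E_j]^2.$$
Since $\Pr[E_0]=\mu(W_c)$, we get $\Pr[E_k]\ge\mu(W_c)^{2^k}$.

*Upper bound.* Suppose $E_k$ holds, and choose $S$ so that $\sigma=\lambda(H_S)$ is as short as possible. If $T$ and $T'$ differ in one element, then $\lambda(H_T)$ and $\lambda(H_{T'})$ are comparable by (2). Both are at least as long as $\sigma$, so if one extends $\sigma$, the other does too. Passing from $S$ to its complement $\overline S$ one element at a time, we obtain
$$\lambda(H_S)\preceq\lambda(H_{\overline S}).$$
For each fixed $S$, the hybrids $H_S$ and $H_{\overline S}$ are independent and uniform. Applying (3) to each of these $2^k$ pairs gives $\Pr[E_k]\le2^{k-c}$. This proves the Claim. ∎

### Conclusion

The sets $W_c$ are uniformly c.e. open, so by the Claim $(W_{k+2^kd})_{d\in\omega}$ is a Martin-Löf test. Fix $c$ with $X\notin W_c$.

For this $c$, the set $C_\sigma$ becomes full for every label $\sigma\prec f$. Otherwise, the enumeration for the shortest exception $\sigma$ would start and never stop. That would give $X\in V_\sigma\subseteq\bigcup_{\tau\preceq\sigma}C_\tau\subseteq W_c$, contrary to the choice of $c$.

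Whenever any set $C_\sigma$ becomes full, enumerate the request $(\ell+c,x)$, where $(\ell,x)$ is the last request of $\sigma$. Its weight is $\mu(C_\sigma)$, so by disjointness the total weight enumerated is at most $1$. By the Kraft–Chaitin theorem, $K(x)\le\ell+O(1)$ for every request $(\ell,x)$ in $f$. That is, $K(x)\le K^A(x)+O(1)$ for all $x$. In particular,
$$K(A{\upharpoonright}n)\le K^A(A{\upharpoonright}n)+O(1)\le K(n)+O(1).$$
This proves Lemma 2, and with it the Theorem. ∎

## 4. Remarks

These remarks are not used in the proof.

**The hypothesis is strictly weaker than that of [4].** Take a 2-random set $Z$, and form $X$ by overwriting its bits on $B=\bigcup_n[2^n,2^n+n)$ with the bits of Chaitin's $\Omega$. This adapts an example in [4]. By van Lambalgen's theorem, $X$ is 1-random.

Since $B$ has density $0$, the sets $X$ and $Z$ have the same coarse descriptions. So only computable sets are computable from all coarse descriptions of $X$ [4, Corollary 3.3]. On the other hand, a sparse variant of $X$ makes $o(n)$ errors in the $n$th block of $B$, so it computes a coarse description of $\Omega$. By [4, Corollary 3.10], a single noncomputable set is therefore computable from all sparse variants of $X$.

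**Other applications.** We have bypassed the compactness theorem of [4], not reproved it. Two further results there use it only through the conclusion of Lemma 1, so Section 2 shortens their proofs as well:

- Some $K$-trivial set is not computable from all coarse descriptions of any 1-random set [4, Theorem 3.16].
- Only computable sets are computable from all coarse descriptions of a 1-generic set [4, Theorem 4.2].
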